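\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Rigidity of the front]{Rigidity of the front of a branching diffusion in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shape of the region invaded by a branching diffusion in a periodic medium in $\R^d$, $d\ge2$. In a homogeneous medium this region is an ellipsoid. We prove the converse for reversible motions with smooth coefficients and a constant diffusion matrix: if an open piece of the front lies on a quadric, then the medium is homogeneous up to conjugation. In particular, branching Brownian motion with a non-constant smooth periodic rate never spreads as a ball, and the minimal speed of the associated Fisher--KPP fronts is non-constant on every open set of directions. No smallness, symmetry or genericity is assumed. The key ingredient is that, with one explicit exception, the cone dual to an ellipsoid cannot touch the complex Bloch variety along a hypersurface.
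\end{abstract}

\section{Introduction}

Let particles move independently in $\R^d$, $d\ge 2$, as diffusions with drift $b(x)$ and diffusion matrix $a$. A particle at $x$ splits in two at rate $\alpha(x)\ge0$ and dies at rate $\beta(x)\ge0$. We assume that the rates are $C^\infty$ and $\Z^d$-periodic, that $a$ is a constant positive definite matrix, and that $b=a\nabla U$ with $U$ smooth and periodic. The basic example is branching Brownian motion in a periodic environment, where $a=I$ and $b=0$. The mean density of particles $u(t,x,y)$ is the fundamental solution of $\partial_tu=\cL u$, where
\[
\cL=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla+r,\qquad r=\alpha-\beta .
\]

Hebbar, Koralov and Nolen \cite[Theorem 2.2]{HKN} found the exact asymptotics of $u$ for $|y-x|=O(t)$. They show in particular that
\[
u(t,x,y)\asymp t^{-d/2}\exp\Big(-t\,\Phi\Big(\frac{y-x}t\Big)\Big),
\]
with a strictly convex rate function $\Phi$. When the process is super-critical, the mean density grows inside the set $t\cW$, where
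\[
\cW=\{v\in\R^d:\Phi(v)\le0\},
\]
and decays outside it. The set $\cW$ is denoted by $G_1$ in \cite{HKN}, and $\partial\cW$ is the \emph{front}. It is also the spreading set of G\"artner and Freidlin \cite{GF} for the associated reaction-diffusion equation.

Our subject is what the front reveals about the medium. At the diffusive scale, every periodic medium behaves like a homogeneous one with an effective diffusion matrix. A homogeneous medium has an ellipsoidal front. Can a heterogeneous medium imitate a homogeneous one at the front as well? We show that it cannot. Put
\begin{equation}\label{rtilde}
\tilde r=r-\tfrac12e^{-U}\nabla\cdot(a\nabla e^{U}),\qquad\text{so that}\qquad e^{U}\cL e^{-U}=\tfrac12\nabla\cdot a\nabla+\tilde r .
\end{equation}
Our main result, Theorem \ref{main}, says that \emph{an open piece of the front lies on a quadric if and only if $\tilde r$ is constant}.

The difficulty is that the front is a single level set of $\Phi$. It involves only a bounded set of exponential tilts of $\cL$, so the problem has no small or large parameter. We create one by analytic continuation. The front is the set of slopes of the tangent planes from the origin to the graph of the principal eigenvalue, and this graph is a part of the Bloch variety of $\cL$. An ellipsoidal front therefore gives a quadric cone that touches the Bloch variety along a complex hypersurface. We follow this hypersurface to infinity. There we show that the intersection of the cone with the Bloch variety has no multiple component.

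The existence of the limit shape for the particle system was proved by Addario-Berry, Arellano Arias and Lin \cite{AAL}; see also \cite{AA}. Shabani \cite{Sha} found the logarithmic correction to the position of the front. Anisotropy is a familiar feature of periodic media \cite{Ros}, and it has been studied in detail for stratified media \cite{LM}. To our knowledge, it was not known that every heterogeneity produces it, even for $d=2$.

In Section \ref{s2} we state the result on the Bloch variety and deduce the main theorem. Section \ref{s3} gives the consequences for the particle system and for Fisher--KPP fronts, and discusses related work. The remaining sections prove the result on the Bloch variety.

\section{Level sets of the rate function}\label{s2}

For $\zeta\in\R^d$, let $\mu(\zeta)$ be the principal periodic eigenvalue of $e^{-\zeta\cdot x}\cL e^{\zeta\cdot x}$, with eigenfunction $\varphi_\zeta>0$. The rate function is
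\[
\Phi(v)=\sup_\zeta\,(\zeta\cdot v-\mu(\zeta)).
\]
The conjugation \eqref{rtilde} does not change $\mu$. The substitution $x=a^{1/2}x'$ composes $\Phi$ with a linear map and replaces $\Z^d$ by another lattice. It is therefore enough to treat
\begin{equation}\label{reduced}
\cL=\tfrac12\Delta+r,
\end{equation}
where $r$ is real, smooth and periodic with respect to an arbitrary lattice. Let $\Lambda$ be the dual lattice, that is, the lattice of Fourier frequencies. A bar denotes the average over a period cell.

The function $\mu$ is real-analytic because the principal eigenvalue is simple, and it is even because $\cL$ is symmetric. Its Hessian is positive definite \cite[Lemma 4.1]{HKN}. Dividing the eigenvalue equation by $\varphi_\zeta$ and averaging gives the well-known identity
\begin{equation}\label{jensen}
\mu(\zeta)=\tfrac12|\zeta|^2+\bar r+\tfrac12\overline{|\nabla\log\varphi_\zeta|^2}.
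\end{equation}
The last term is positive unless $r$ is constant. It follows from these properties that $\nabla\mu$ and $\nabla\Phi$ are mutually inverse analytic diffeomorphisms of $\R^d$, and that $\min\Phi=\Phi(0)=-\mu(0)$. Each level set of $\Phi$ above the minimum is a connected, compact, real-analytic convex hypersurface, symmetric about the origin.

We now pass to complex tilts. On $\C^d$, the product $k\cdot k'$ is bilinear, $k^2=k\cdot k$, and $|k|$ is the Hermitian norm. Put $V=-2r$. For $(k,E)\in\C^d\times\C$, the operator $(-i\nabla+k)^2+V-E$ acts on the Fourier coefficients of periodic functions as
\[
H(k,E)=\operatorname{diag}\big(q_n(k,E)\big)_{n\in\Lambda}+V^\circ,\qquad q_n(k,E)=(k+n)^2+\bar V-E .
\]
Here $V^\circ$ is the convolution with the Fourier coefficients $\hat V(n)$, $n\neq0$. Let $H_0=\operatorname{diag}(1+|n|^2)$. Then $H(k,E)H_0^{-1}-I$ belongs to the Schatten class of order $d+1$. The regularized determinant
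\[
\cD(k,E)=\det{}_{d+1}\big(H(k,E)H_0^{-1}\big)
\]
is entire, and it vanishes exactly when $H(k,E)$ has a non-trivial kernel \cite[Chapter 9]{Sim}. Its zero set is the \emph{Bloch variety}. This variety contains the points $(-i\zeta,-2\mu(\zeta))$, $\zeta\in\R^d$.

Given a real symmetric positive definite matrix $\Theta$, define
\[
G(k,E)=E^2+k\cdot\Theta k,\qquad \cY=\{G=0\},\qquad Z=\{G=0,\ \cD=0,\ d\cD\wedge dG=0\}.
\]
The analytic set $Z\subset\C^{d+1}$ is the set where the cone $\cY$ touches the Bloch variety. The following proposition is proved in Sections \ref{s4}--\ref{s6}.

\begin{proposition}\label{contact}
Let $d\ge2$, and let $V$ be real, smooth and periodic. If $\Theta\ne-4\bar V I$, then every irreducible component of $Z$ has dimension at most $d-2$.
\end{proposition}

We state the main theorem for the general operator of the introduction.

\begin{theorem}\label{main}
Let $d\ge2$ and $\nu>\min\Phi$. The following are equivalent:
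\begin{itemize}
\item[(a)] the function $\tilde r$ in \eqref{rtilde} is constant;
\item[(b)] the level set $\{\Phi=\nu\}$ is an ellipsoid;
\item[(c)] a non-zero polynomial of degree at most two vanishes on a non-empty open piece of $\{\Phi=\nu\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Under (a), $\Phi(v)=\frac12v\cdot a^{-1}v-\tilde r$, which gives (b). Clearly (b) implies (c).

Assume (c). We may take $\cL$ in the form \eqref{reduced}. Adding $\nu$ to $r$ subtracts $\nu$ from $\Phi$, so we may also take $\nu=0$. The level set is then $\partial\cW$.

By analyticity, the polynomial vanishes on all of $\partial\cW$. Since $\cW=-\cW$, its even and odd parts vanish there separately, so it has no linear part. Every ray from the origin meets $\partial\cW$. Hence
\[
\cW=\{v:\ v\cdot\Theta^{-1}v\le\tfrac14\}
\]
for some positive definite $\Theta$. The support function of $\cW$ is $h(\zeta)=\frac12\sqrt{\zeta\cdot\Theta\zeta}$.

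Let $v\in\partial\cW$ and $\zeta=\nabla\Phi(v)$. Then $\nabla\mu(\zeta)=v$ and $\mu(\zeta)=\zeta\cdot v$. Since $\zeta$ is an outer normal to $\cW$ at $v$, we also have $\nabla h(\zeta)=v$ and $h(\zeta)=\zeta\cdot v$. Therefore
\begin{equation}\label{tangent}
\mu=h,\quad\nabla\mu=\nabla h\qquad\text{on the real-analytic hypersurface }\Gamma=\nabla\Phi(\partial\cW).
\end{equation}

Fix $\zeta\in\Gamma$ and continue $\mu$ and $h$ analytically to a complex neighborhood of $\zeta$. Near the point $(-i\zeta,-2\mu(\zeta))$, the cone $\cY$ is the graph $E=-2h(ik)$, and $\cD$ is divisible by $E+2\mu(ik)$. By \eqref{tangent}, the restriction of $\cD$ to $\cY$ vanishes at this point together with its differential. So the point belongs to $Z$. Thus $Z$ contains a copy of $\Gamma$, and hence also its local complexification, which has complex dimension $d-1$.

Proposition \ref{contact} now gives $\Theta=-4\bar VI=8\bar rI$. In particular $\bar r>0$, and on $\Gamma$ we have
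\[
\mu(\zeta)=\sqrt{2\bar r}\,|\zeta|\le\tfrac12|\zeta|^2+\bar r .
\]
By \eqref{jensen}, $r$ is constant.
\end{proof}

A non-zero drift cannot give an ellipsoid when $r$ is constant. Indeed, if $r$ and $\tilde r$ are both constant, then $e^U$ is a positive periodic eigenfunction of $\nabla\cdot a\nabla$, so $U$ is constant.

\section{The front of a super-critical process}\label{s3}

In this section $a=I$, $b=0$ and $\mu(0)>0$. For unit vectors $e$, define
\begin{equation}\label{speeds}
c^*(e)=\min_{\lambda>0}\frac{\mu(\lambda e)}{\lambda},\qquad w^*(e)=\min_{|e'|=1,\ e'\cdot e>0}\frac{c^*(e')}{e'\cdot e}.
\end{equation}
By the definition of $\Phi$, we have $\cW=\{v: v\cdot e\le c^*(e)\text{ for all }e\}$, so $w^*$ is the radial function of $\cW$. The identity $\mu(\zeta)=\zeta\cdot v$ for $v\in\partial\cW$ and $\zeta=\nabla\Phi(v)$ shows that $c^*$ is the support function of $\cW$.

\subsection{The limit shape and the farthest particle}
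Suppose that $\beta=0$ and $\alpha\not\equiv0$, and start from one particle. By \cite[Theorem 1.1]{AAL}, the set of particle positions at time $t$, divided by $t$, converges almost surely to $\cW$ in the Hausdorff distance. Let $Y_*(t)$ be the position of a particle farthest from the origin. If $\alpha$ is constant and the process starts at the origin, the direction of $Y_*(t)$ is uniformly distributed. Any heterogeneity changes this completely.

\begin{theorem}\label{shape}
If $\alpha$ is not constant, then no open piece of the boundary of the limit shape lies on a quadric. Moreover, there is a deterministic compact set $\mathcal N\subset\partial\cW$ of zero surface measure, finite when $d=2$, such that $\dist(Y_*(t)/t,\mathcal N)\to0$ almost surely.
\end{theorem}

\begin{proof}
The first statement is Theorem \ref{main}. It implies that the real-analytic function $|v|^2$ is not constant on the connected manifold $\partial\cW$. The set $\mathcal N$ of its maximum points is therefore a null set, and it is finite when $d=2$. The convergence follows from the shape theorem.
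\end{proof}

\subsection{Speeds of Fisher--KPP fronts}
Consider $\partial_tw=\frac12\Delta w+f(x,w)$, with a periodic nonlinearity of KPP type such that $\partial_wf(x,0)=r(x)$. Then $c^*(e)$ is the minimal speed of pulsating fronts in the direction $e$ \cite{BHR}, and $w^*(e)$ is the spreading speed of compactly supported data \cite{GF}.

\begin{theorem}\label{kpp}
If $c^*$ or $w^*$ is constant on a non-empty open set of directions, then $r$ is constant.
\end{theorem}

\begin{proof}
In either case an open piece of $\partial\cW$ lies on a sphere, and Theorem \ref{main} applies.
\end{proof}

\subsection{Discussion}
In the language of homogenization, $\mu$ is an effective Hamiltonian. Inverse problems in which the whole effective Hamiltonian is known were studied by Luo, Tran and Yu \cite{LTY}. The whole of $\mu$ carries a great deal of information. The Bloch variety is irreducible modulo translations, by Kn\"orrer and Trubowitz \cite{KT} for $d=2$ and by Liu \cite{Liu} in arbitrary dimension, so a small piece of the graph of $\mu$ determines it. We do not use these results. The front gives only a family of tangent planes to that graph, without the points of tangency, and the set $Z$ is not periodic. A geometric analogue of Theorem \ref{main} is the fact that a Riemannian two-torus with a Euclidean stable norm is flat; see Bangert \cite{Ban}.

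Several ingredients of the proof are borrowed. The use of large complex quasimomenta goes back to Thomas \cite{Tho}, and it was developed into a study of the Bloch and Fermi varieties at infinity in \cite{KT,BKT}. Grouping resonant frequencies into blocks is standard in high-energy perturbation theory \cite{Kar,Par}. Lemma \ref{local} is a basic step of multiscale analysis \cite{FS}. The use of Cartan's estimate to avoid multiple resonances follows \cite{Bou}.

Our hypotheses are stronger than those of \cite{HKN}, which allow a variable diffusion matrix, a general drift and Lipschitz rates. The proof needs the heterogeneity to be a bounded perturbation with rapidly decaying Fourier coefficients, and it does not cover that generality. We also do not know whether two heterogeneous media with the same front must have the same rate function.

\section{Proof of Proposition \ref{contact}}\label{s4}

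We use basic facts about analytic sets freely; see \cite{Chi}. For a point $(k_0,E_0)\in\cY$, put
\[
\eta=\im k_0,\qquad R=|\eta|,\qquad L=R^{1/(100d)} .
\]
Call $n\in\Lambda\setminus\{0\}$ \emph{resonant} if $|n|\le L^3$ and $|\eta\cdot n|\le R^{1/2}$. Call the point \emph{admissible} if
\begin{itemize}
\item[(A1)] $|\re k_0|\le 2R$;
\item[(A2)] all resonant vectors are collinear;
\item[(A3)] either $\Theta$ is a multiple of $I$, or $|k_0\cdot\Theta k_0|+|k_0\cdot\Theta^2k_0|\ge R^{3/2}$.
\end{itemize}

\begin{proposition}\label{far}
Let $\Theta\neq-4\bar VI$. If $R$ is large enough, then no irreducible component of $Z$ of dimension at least $d-1$ passes through an admissible point.
\end{proposition}

We prove this in Section \ref{s5}. To deduce Proposition \ref{contact}, suppose that $Z_0$ is such a component. We show that it contains admissible points with $R$ arbitrarily large.

\emph{Choice of a plane.} Let $\omega_1,\omega_2$ be independent standard Gaussian vectors in $\R^d$. For non-collinear $n_1,n_2\in\Lambda$, the determinant $\det(\omega_i\cdot n_j)$ is distributed as $|n_1\wedge n_2|$ times the determinant of a standard Gaussian $2\times2$ matrix. The numbers $|n_1\wedge n_2|$ are bounded below, so this determinant has modulus less than $\varepsilon$ with probability $O(\sqrt\varepsilon)$. By the Borel--Cantelli lemma, we can fix $\omega_1,\omega_2$ and $c>0$ such that
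\begin{equation}\label{dioph}
|\det(\omega_i\cdot n_j)|\ge c\,(|n_1||n_2|)^{-2d-2}\qquad\text{for all non-collinear }n_1,n_2\in\Lambda.
\end{equation}
Let $\mathcal P$ be the complex span of $\omega_1,\omega_2$.

If $\Theta$ is not a multiple of $I$, then almost surely the forms $\Theta$ and $\Theta^2$ are not proportional on the real span of $\omega_1,\omega_2$. Two positive definite binary forms with a common non-zero complex zero are proportional. So in this case we can also arrange that
\begin{equation}\label{forms}
|k\cdot\Theta k|+|k\cdot\Theta^2k|\ge c|k|^2,\qquad k\in\mathcal P .
\end{equation}

\emph{Choice of a point.} Fix $(k_*,E_*)\in Z_0$, and let $X=Z_0\cap\{k-k_*\in\mathcal P\}$. It is cut out of $Z_0$ by $d-2$ linear equations, so it has positive dimension at each of its points. Since $X\subset\cY$, the set $X\cap\{|k-k_*|\le\rho\}$ is compact for each $\rho$. Apply the maximum principle on this set to the pluriharmonic function $-\re(k-k_*)^2$, which vanishes at $k_*$. We obtain $(k_0,E_0)\in X$ with
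\[
|k_0-k_*|=\rho,\qquad|\im(k_0-k_*)|\ge|\re(k_0-k_*)| .
\]

As $\rho\to\infty$ we have $R\to\infty$, and (A1) holds. Condition (A3) follows from \eqref{forms}. If $n_1,n_2$ are non-collinear and of length at most $L^3$, then \eqref{dioph} gives
\[
\max_j|\eta\cdot n_j|\ge c'RL^{-12d-15}-|k_*|L^3>R^{1/2}.
\]
This is (A2). We have contradicted Proposition \ref{far}. \qed

\section{Proof of Proposition \ref{far}}\label{s5}

Fix an admissible point $(k_0,E_0)$, and put $e=\eta/R$. We take $R$ large throughout. Unless stated otherwise, constants depend only on $V$, $\Lambda$ and $\Theta$. Note that $E_0=O(R)$.

The plan is to approximate the zeros of $\cD$ on $\cY$ near $(k_0,E_0)$ by the zeros of finite determinants, and to show that the latter are generically simple and well separated.

\subsection{Blocks}
Let $M=1+\sum_{n\ne0}|\hat V(n)|$. The norm of $V^\circ$ is at most $M-1$, both on $\ell^2$ and on $\ell^\infty$. Let $\ell_0$ be the length of a shortest non-zero vector of $\Lambda$. Fix a large constant $A$ such that
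\[
2(M+2)J<A/4,\qquad\text{where }J=\lceil4\sqrt A/\ell_0\rceil+2,
\]
and put $\delta=1/(100\sqrt A)$. Write
\[
q_n^0=q_n(k_0,E_0),\qquad K_n=k_0+n,\qquad S=\{n\in\Lambda:|q_n^0|\le A\}.
\]
For $n\in S$ we have $K_n^2=O(R)$. Taking real and imaginary parts gives
\begin{equation}\label{K}
|\re K_n|=R+O(1),\qquad K_n\cdot e=iR+O(1)\qquad(n\in S).
\end{equation}
In particular, $\#S=O(R^d)$.

By (A2), there is a primitive vector $m\in\Lambda$ such that all resonant vectors lie in $\Z m$. If there are none, take any shortest vector. A \emph{line} is a coset of $\Z m$ in $\Lambda$. Since
\begin{equation}\label{imag}
\im(q_n^0-q_{n'}^0)=2\eta\cdot(n-n'),
\end{equation}
two points of $S$ on different lines are at distance greater than $L^3$.

Put $\hat m=m/|m|$ and $x_n=K_n\cdot\hat m$. Along a line, the quantity $x_n^2-q_n^0$ is constant. Let $y\ge0$ be the square root of its modulus, so that
\begin{equation}\label{xy}
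\big||x_n|-y\big|\le|q_n^0|^{1/2}.
\end{equation}
If $n\in S$, then $x_n$ is within $\sqrt A$ of one of the two square roots of this constant. Hence a line contains at most $J$ points of $S$.

Suppose that $n\neq n'$ lie on one line and that $q_n^0,q_{n'}^0$ are bounded. The identity $|n-n'|\,|x_n+x_{n'}|=|q^0_n-q^0_{n'}|$ gives
\begin{equation}\label{mirror}
x_n+x_{n'}=O(1),\qquad |n-n'|=2y+O(1),
\end{equation}
with constants depending on the bound.

We partition $S$ into \emph{blocks}. Each block $B$ has a chosen point $n_B\in B$, a \emph{box} $\Omega_B\subset\Lambda$ and a radius $\rho_B$.
\begin{itemize}
\item On a line with $y\le L^2$, the points of $S$, if there are any, form one block, \emph{of the first kind}. Its box is the ball of radius $4L^2$ around $n_B$, and $\rho_B=\delta/(1+y)$.
\item On a line with $y>L^2$, each point of $S$ is a block, \emph{of the second kind}. Its box is the ball of radius $L$ around $n_B$, and $\rho_B=\delta/L$.
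\end{itemize}
By \eqref{mirror}, the boxes are disjoint, and $\Omega_B$ contains the $L$-neighborhood of $B$. Moreover,
\begin{equation}\label{apart}
|n_B-n_{B'}|\min(\rho_B,\rho_{B'})\ge\delta L/2\qquad(B\ne B').
\end{equation}

Let $k=k_0+h$. The restriction of $H(k,E)$ to $\Omega_B$ equals $\cM_B(h)+w_BI$, where
\[
w_B=q_{n_B}(k,E)-q^0_{n_B},\qquad\cM_B(h)=\operatorname{diag}(p_n(h))+V^\circ,\qquad p_n(h)=q_n^0+2(n-n_B)\cdot h .
\]
We claim that, for $|h|\le4\rho_B$,
\begin{equation}\label{stay}
|p_n(h)-q_n^0|\le1\quad(n\in B),\qquad|p_n(h)|\ge\tfrac34|q_n^0|>\tfrac34A\quad(n\in\Omega_B\setminus B).
\end{equation}
For a block of the second kind this is immediate. Let $B$ be of the first kind. If $n$ lies on the line of $B$, then $|n-n_B|\le2y+|q^0_n|^{1/2}+\sqrt A$ by \eqref{xy}. Hence $|p_n-q_n^0|\le\frac13\max(1,|q_n^0|/A)$, which suffices. If $n$ is off that line, then $p_n-q_n^0=O(L^2)$, while \eqref{imag} gives
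\begin{equation}\label{off}
|q_n^0|\ge R^{1/2}.
\end{equation}
This proves \eqref{stay}. The bound \eqref{off} holds off the line for blocks of both kinds.

By the choice of $A$, there is $A_B\in[A/4,A/2]$ at distance at least $M+2$ from all the numbers $|q_n^0|$, $n\in B$. By \eqref{stay}, the circle $|\lambda|=A_B$ is at distance at least $M+1$ from all the $p_n(h)$. So $\|(\cM_B(h)-\lambda)^{-1}\|\le1/2$ on this circle, and the same holds if $V^\circ$ is multiplied by a number in $[0,1]$. Consequently the number $J_B\le J$ of eigenvalues $\lambda_i(h)$ inside the circle, counted with multiplicity, does not depend on $h$. Define
\[
P_B(w,h)=\prod_{i=1}^{J_B}(w+\lambda_i(h)).
\]
Its coefficients are bounded holomorphic functions of $h$ for $|h|<4\rho_B$, and $|P_B|\ge1$ when $|w|=A_B$.

For $|w|<A_B$, the determinant of $\cM_B(h)+w$ is $P_B$ times a non-vanishing factor. The matrix $P_B(w,h)(\cM_B(h)+w)^{-1}$ is therefore holomorphic in $w$, and the maximum principle gives
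\begin{equation}\label{resolvent}
\|(\cM_B(h)+w)^{-1}\|_{\ell^\infty\to\ell^\infty}\le A^J/|P_B(w,h)|,\qquad|w|<A_B .
\end{equation}

\subsection{Coordinates on the cone}
Put $g=\Theta k_0$. By (A1) and the positivity of $\Theta$, we have $|g\cdot e|\asymp R$. Choose $T\in\{R^{2/3},5R^{2/3}\}$ such that $|2E_0|\notin[T/2,2T]$. Write
\[
E=E_0+\tau,\qquad h=z+\chi e,\qquad z\in\C^d,\quad z\cdot e=0 .
\]
We identify the space of such $z$ with $\C^{d-1}$ by a real orthonormal basis. The equation of $\cY$ becomes
\begin{equation}\label{cone}
E^2-E_0^2+2g\cdot h+h\cdot\Theta h=0 .
\end{equation}

For $|z|<1$ and $|\tau|\le T$, we have $E^2-E_0^2=O(R^{5/3})$. By Rouch\'e's theorem, \eqref{cone} has exactly one solution $\chi=\chi(z,\tau)$ with $|\chi|\le R^{3/4}$. It is holomorphic, and
\begin{equation}\label{chi}
\chi=O\Big(1+\frac{|E^2-E_0^2|}{R}\Big),\qquad\partial_\tau\chi=-\frac{E}{\Theta k\cdot e}=O\Big(\frac{|E|}R\Big),\qquad\partial_z\chi=O(1).
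\end{equation}
We use $(z,\tau)$ as coordinates on $\cY$.

Fix a block $B$, and put
\[
K=K_{n_B},\qquad\kappa=\frac{K\cdot e}{g\cdot e},\qquad l=2(K-\kappa g).
\]
Then $|\kappa|\asymp1$ and $l\cdot e=0$. We have $w_B=2K\cdot h+h^2-\tau$. Subtracting $\kappa$ times \eqref{cone} gives
\begin{equation}\label{w}
w_B=-\kappa(E^2-E_0^2)-\tau+l\cdot z+h^2-\kappa\,h\cdot\Theta h .
\end{equation}
On $|\tau|=T$ we have $|E^2-E_0^2|\ge R^{4/3}/2$, so the first term dominates. Thus $|w_B|>A$ on this circle, and $w_B(z,\cdot)$ has one or two zeros inside it, the number being independent of $z$.

If $|w_B|\le A$, then
\[
(2K\cdot e+\chi)\chi=w_B+\tau-2K\cdot z-z^2 ,
\]
and \eqref{K} gives $|\chi|\le(1+o(1))|z|+O(R^{-1/3})$. Hence
\begin{equation}\label{hsmall}
|h|\le2\rho\qquad\text{whenever }|w_B|\le A,\quad|z|<\rho,\quad\delta/(1+L^2)\le\rho\le1 .
\end{equation}

Define $F_B(z,\tau)=P_B(w_B,h)$. For $|z|<\rho_B$, the \emph{roots of $B$ over $z$} are the zeros $\tau_j$ of $F_B(z,\cdot)$ in the region
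\[
\{|\tau|<T:\ |w_B(z,\tau)|<A_B\},
\]
listed with multiplicity. On the boundary of this region, $|w_B|=A_B$. The homotopy $\prod_i(w_B+\vartheta\lambda_i)$, $0\le\vartheta\le1$, has no zeros on the boundary. So the number $N_B$ of roots is $J_B$ times the number of zeros of $w_B$. In particular, $N_B\le2J$, and $N_B$ does not depend on $z$. The maximum principle, applied to $\prod_j(\tau-\tau_j)/F_B$, shows that in this region
\begin{equation}\label{lower}
|F_B(z,\tau)|\ge\prod_j\frac{|\tau-\tau_j|}{R}.
\end{equation}

Finally, let $\mathcal U=\{|z|\le R^{-2},\ |\tau|\le R^{-2}\}$. In $\mathcal U$ we have $h=O(R^{-2})$ and $w_B=O(R^{-1})$ for every block. By \eqref{chi}, \eqref{w} and the Cauchy estimates for $P_B$, the first derivatives of $F_B$ are $O(R)$ in $\mathcal U$, and $\partial^2_\tau F_B=O(R^2)$ there.

\subsection{Comparison with the full operator}
For a block $B_0$ and $\vartheta\in[0,1]$, let $H^\vartheta$ be obtained from $H(k,E)$ by multiplying by $\vartheta$ all the entries that connect $\Omega_{B_0}$ with its complement.

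\begin{lemma}\label{local}
Fix $N>0$. If $R$ is large enough, depending on $N$, then the following holds at every point of $\mathcal U$.
\begin{itemize}
\item[(a)] If $|F_B|\ge R^{-N}$ for all blocks $B$, then $H(k,E)$ and all the $H^\vartheta$ have trivial kernel.
\item[(b)] If $|F_B|\ge R^{-N}$ for all $B\neq B_0$, then the restriction of $H(k,E)$ to $\Lambda\setminus\Omega_{B_0}$ has trivial kernel.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\psi\in\ell^2$ is in the kernel of one of these operators, with $\|\psi\|_\infty=1$. In case (b), extend $\psi$ by zero and remove $B_0$ from $S$.

We have $|K_n|^2\le|q_n^0|+O(R^2)$, so $q_n-q_n^0=o(1+|q_n^0|)$ in $\mathcal U$. Hence $|q_n|\ge2M$ at the sites outside $S$ where the equation holds, and
\[
|\psi(n)|\le\frac1{2M}\sum_{n'\ne n}|\hat V(n-n')|\,|\psi(n')|\qquad(n\notin S).
\]
In particular, $|\psi|$ attains the value $1$ in some block $B$. Let $\phi(x)$ be the supremum of $|\psi(n)|$ over $\dist(n,S)\ge x$. Then
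\[
\phi(x+\sqrt L)\le\tfrac12\phi(x)+\sum_{|n|>\sqrt L}|\hat V(n)| .
\]
Since $V$ is smooth, iteration shows that $\phi(L/2)$ decays faster than any power of $R$.

Now consider the equations at the sites of $\Omega_B$. A site $n'\notin\Omega_B$ either is at distance at least $L/2$ from $S$, or is within $L/2$ of another block. In the second case it is at distance at least $L/2$ from $\Omega_B$. So the contribution of all sites outside $\Omega_B$ decays faster than any power of $R$. The same is therefore true of $\|(\cM_B+w_B)\psi|_{\Omega_B}\|_\infty$. This contradicts \eqref{resolvent}.
\end{proof}

\subsection{Separation of the roots}
For blocks $B\ne B'$, define
\[
\Pi_B(z)=\prod_j\partial_\tau F_B(z,\tau_j),\qquad\Pi_{BB'}(z)=\prod_jF_{B'}(z,\tau_j),
\]
where $\tau_j$ runs over the roots of $B$ over $z$. Empty products equal $1$. These expressions are symmetric in the roots, so by \eqref{hsmall} they are holomorphic for $|z|<\rho$. Here $\rho=\rho_B$ for $\Pi_B$, and $\rho=\min(\rho_B,\rho_{B'})$ for $\Pi_{BB'}$.

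\begin{lemma}\label{doubling}
Let $\Theta\ne-4\bar VI$. There is a constant $C_0$ such that each function $\Pi$ among the $\Pi_B$ and $\Pi_{BB'}$ has a point $z_*$ with
\[
|z_*|<\rho/10,\qquad|\Pi(z_*)|\ge1/C_0,\qquad\sup_{|z|<\rho}|\Pi|\le C_0|\Pi(z_*)| .
\]
Moreover, each factor in these products is $O(R^J)$.
\end{lemma}

We prove this lemma in Section \ref{s6}. It has the following consequence.

\begin{lemma}\label{generic}
For each $N\geq 2$ there is $N'$ such that, for large $R$, there exists $z$ with $|z|<R^{-N}$ and the following property. For every block $B$ and every root $\tau_j$ of $B$ over $z$,
\[
|\partial_\tau F_B(z,\tau_j)|\ge R^{-N'},\qquad|F_{B'}(z,\tau_j)|\ge R^{-N'}\quad\text{for all }B'\neq B .
\]
\end{lemma}

\begin{proof}
Restrict $\Pi$ to a complex line through $z_*$, with an isometric parameter $u$ vanishing at $z_*$. The restriction is holomorphic for $|u|<0.9\rho$. By Jensen's formula it has at most $Q$ zeros $u_i$ in $|u|<0.6\rho$, where $Q$ depends only on $C_0$. Divide by the Blaschke product for this disc, and apply Harnack's inequality to the logarithm of the quotient. This gives
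\[
|\Pi|\ge c\prod_i|u-u_i|\qquad\text{for }|u|\le0.2\rho,
\]
with $c$ depending only on $C_0$. Thus, for $0<\varepsilon<1$, we have $|\Pi|\ge c\varepsilon^Q$ there outside $Q$ discs of radius $\varepsilon$. Integrating over the lines, we find that
\[
\{|z|<\rho/10:\ |\Pi(z)|<c\varepsilon^Q\}
\]
has volume $O(\varepsilon^2)$.

There are $O(R^{2d})$ functions $\Pi$. If $\varepsilon$ is a sufficiently large power of $1/R$, the exceptional sets cannot cover the ball $|z|<R^{-N}$. At a remaining point, all the products are bounded below by a power of $1/R$. Since all the factors are $O(R^J)$, so is each factor.
\end{proof}

\subsection{End of the proof}
Suppose that a component $Z_0$ of $Z$, of dimension at least $d-1$, passes through $(k_0,E_0)$. Regard $\cD$ as a function of $(z,\tau)$. Since $dG\neq0$ in our chart, we have $\cD=\partial_\tau\cD=0$ on $Z_0$.

\emph{Step I: $Z_0$ has a point over every small $z$.}
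There are $O(R^d)$ roots over $z=0$ in total. So there is $\tau_0\in[R^{-2}/4,R^{-2}/2]$ such that the circle $|\tau|=\tau_0$ is at distance at least $R^{-d-3}$ from all of them. By \eqref{lower}, $|F_B(0,\tau)|\ge R^{-N_1}$ on this circle for all $B$, where $N_1=2J(d+4)$. Hence $|F_B|\ge R^{-N_1}/2$ on the circle whenever $|z|<R^{-N_1-2}$. By Lemma \ref{local}, $\cD\neq0$ there.

It follows that the projection of
\[
Z_0\cap\{|z|<R^{-N_1-2},\ |\tau|<\tau_0\}
\]
to the $z$-ball is proper, with finite fibers. This set is non-empty and has dimension at least $d-1$. So the projection is onto.

\emph{Step II: the zeros of $\cD$ over a generic $z$ are simple.}
Take $z$ and $N'$ from Lemma \ref{generic}, with $N=N_1+2$. By Step I, there is a point $(z,\tau_*)\in Z_0$ with $|\tau_*|<\tau_0$. Put $\varepsilon=R^{-N'-3}$.

Since $\cD(z,\tau_*)=0$, Lemma \ref{local}(a) shows that $\min_B|F_B(z,\tau_*)|$ is smaller than any prescribed power of $1/R$. By \eqref{lower}, some block $B_0$ has a root $\tau_1$ with $|\tau_*-\tau_1|<\varepsilon$.

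Consider the disc $|\tau-\tau_1|\le\varepsilon$. Lemma \ref{generic} and the derivative bounds in $\mathcal U$ give three facts:
\begin{itemize}
\item $|F_B|\ge R^{-N'}/2$ in the disc, for all $B\ne B_0$;
\item $F_{B_0}$ has exactly one zero in the disc, counted with multiplicity;
\item $|F_{B_0}|\ge\varepsilon R^{-N'}/2$ on the boundary circle.
\end{itemize}

Let $\cD^\vartheta$ be the regularized determinant of $H^\vartheta H_0^{-1}$. It is holomorphic in $\tau$ and continuous in $\vartheta$. By Lemma \ref{local}(a), it has no zeros on the boundary circle. So $\cD=\cD^1$ and $\cD^0$ have the same number of zeros in the disc.

The operator $H^0$ is a direct sum, and $\cD^0$ is the product of the determinants of the two summands. The factor for $\Lambda\setminus\Omega_{B_0}$ has no zeros in the disc, by Lemma \ref{local}(b). The factor for $\Omega_{B_0}$ is $F_{B_0}$ times a non-vanishing function. Thus $\cD(z,\cdot)$ has exactly one zero in the disc, counted with multiplicity. But $\tau_*$ is a multiple zero. This contradiction proves Proposition \ref{far}. \qed

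\section{Proof of Lemma \ref{doubling}}\label{s6}

\subsection{Two different blocks}
Let $n=n_{B'}-n_B$. By \eqref{K}, $n\cdot e=O(1)$ and $|n|=O(R)$. At a root of $B$ we have
\[
w_{B'}=w_B+2n\cdot h=2n\cdot z+O(1).
\]
So $\Pi_{BB'}(z)$ is a product of $N_BJ_{B'}$ numbers of the form $2n\cdot z+O(1)$. By \eqref{apart}, $\rho|n|\ge\delta L/2$, which is large. All the assertions follow if we take $z_*$ of length $\rho/20$, in the direction of the projection of $n$ on $e^\perp$.

\subsection{A single block}
Fix $B$, and put
\[
s=2\kappa E+1,\qquad s_0=2\kappa E_0+1,\qquad\sigma=1+|s_0|+(\rho_B|l|)^{1/2}.
\]
Then $\sigma=O(R)$, and $s^2-s_0^2=4\kappa\big(\kappa(E^2-E_0^2)+\tau\big)$. By \eqref{chi}, \eqref{w} and \eqref{hsmall}, at each root of $B$ we have
\begin{align}
s^2&=s_0^2+4\kappa\,l\cdot z+O(1),\label{s}\\
\partial_\tau F_B&=-s\,\partial_wP_B+O\big((1+|s|)L^2/R\big).\label{dF}
\end{align}
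In \eqref{dF} we used $\partial_hP_B=O(L^2)$ and $E=O(1+|s|)$. Thus each factor of $\Pi_B$ is $O(\sigma)$. It remains to find $z_*$, with $|z_*|<\rho_B/10$, over which each factor has modulus at least $c\sigma$, where $c>0$ is a constant.

Suppose that there is no such constant. Then there is a sequence of admissible points with $R\to\infty$, and of blocks $B$, such that
\begin{equation}\label{bad}
\sup_{|z|<\rho_B/10}\ \min_j\ \sigma^{-1}|\partial_\tau F_B(z,\tau_j)|\to0 .
\end{equation}
Pass to a subsequence along which the kind of $B$ is fixed, and each parameter used below converges or tends to infinity. Write $z=\rho_B\hat z$ with $\hat z\in\C^{d-1}$ fixed and $|\hat z|<1/10$. We show that, for almost every $\hat z$ and every choice of roots over $z$,
\[
\text{(i)}\quad\liminf|\partial_wP_B|>0,\qquad\qquad\text{(ii)}\quad\liminf|s|/\sigma>0 .
\]
By \eqref{dF}, this contradicts \eqref{bad}.

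For blocks of the first kind, $|\eta\cdot\hat m|\le|x_{n_B}|=O(L^2)$, so $\hat m\cdot e\to0$. By \eqref{hsmall}, at the roots
\[
\hat m\cdot h/\rho_B\to\theta,
\]
where $\theta$ is a non-zero linear function of $\hat z$.

\medskip
\emph{Proof of} (i). At a root, $\partial_wP_B$ is a product of differences of the eigenvalues $\lambda_i(h)$. We find the limits of these eigenvalues from the series
\begin{equation}\label{neumann}
(\cM_B(h)-\lambda)^{-1}=\sum_{j\ge0}\mathcal G(-V^\circ\mathcal G)^j,\qquad|\lambda|=A_B .
\end{equation}
Here $\mathcal G=\operatorname{diag}\big((p_n(h)-\lambda)^{-1}\big)$, extended by zero outside $\Omega_B$. The series converges uniformly in the $\ell^2$ operator norm, because $\|V^\circ\mathcal G\|\le(M-1)/(M+1)$. There are two cases.

\emph{Case 1: $y$ and $|m|$ are bounded.} Then $B$ is of the first kind. We may assume that $m$ is constant, and $\rho_B$ has a positive limit. At the roots, $(k+n_B)\cdot\hat m$ converges to a number $x$, which is a non-constant affine function of $\theta$. For $n=n_B+j\hat m$ on the line of $B$,
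\[
p_n(h)\to q+(x+j)^2-x^2,\qquad q=\lim q^0_{n_B}.
\]
Off this line the entries $p_n(h)$ tend to infinity uniformly, by \eqref{off}. After translating $n_B$ to the origin, \eqref{neumann} therefore converges in norm to the resolvent of $q-x^2+\cH(x)$, extended by zero off the line. Here
\[
\cH(x)=\Big(-i\frac d{d\xi}+x\Big)^2+V_m(\xi),\qquad V_m(\xi)=\sum_{j\in\Z\setminus\{0\}}\hat V(jm)e^{ij|m|\xi},
\]
acts on functions of period $p=2\pi/|m|$. So the $\lambda_i(h)$ converge, with multiplicities, to eigenvalues of $q-x^2+\cH(x)$.

We recall two classical facts about Hill's operator \cite{MW,Nai}. First, the eigenvalues of $\cH(x)$, with algebraic multiplicity, are the zeros of $\lambda\mapsto\mathfrak D(\lambda)-2\cos px$, where the discriminant $\mathfrak D$ is entire. Second, since $V_m$ is smooth with mean zero,
\begin{equation}\label{hill}
\mathfrak D(\lambda)=2\cos(p\sqrt\lambda)+O(1/\lambda),\qquad\lambda\to+\infty .
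\end{equation}
A multiple eigenvalue is a zero of $\mathfrak D'$, so it occurs for only countably many $x$. This proves (i) in Case 1.

\emph{Case 2: $y+|m|\to\infty$.} Fix $n'\in\Lambda\setminus\{0\}$. If $p_n$ and $p_{n+n'}$ were both bounded for some sites of $\Omega_B$, then these sites would lie on the line of $B$, by \eqref{stay} and \eqref{off}. Then $|m|\le|n'|$, and $y$ would be bounded by \eqref{mirror}. This is excluded, so $\|\mathcal GV^\circ\mathcal G\|\to0$. By \eqref{neumann}, the $\lambda_i(h)$ are given up to $o(1)$ by the entries $p_n(h)$, $n\in B$, that lie inside the circle.

By \eqref{mirror}, $B$ has at most two points. If it has one, there is nothing to prove. If it has two, say $n$ and $n'$, then it is of the first kind, $y\to\infty$, and $|n-n'|\rho_B\to2\delta$. Hence
\[
p_n(h)-p_{n'}(h)\to\text{const}\pm4\delta\theta,
\]
which is non-zero for almost every $\hat z$. This proves (i) in Case 2.

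\medskip
\emph{Proof of} (ii). If $\sigma\to\infty$, then by \eqref{s} the ratio $s^2/\sigma^2$ converges to an affine function of $\hat z$ that is not identically zero. So (ii) holds.

Suppose now that $\sigma$ is bounded. Then $E_0=O(1)$, and hence $K^2=O(1)$. Also $|K-\kappa g|=O(L^2)$, because $\rho_B|l|$ is bounded. Therefore
\[
k_0\cdot\Theta k_0=-E_0^2=O(1),\qquad k_0\cdot\Theta^2k_0=g^2=O(RL^2).
\]
By (A3), $\Theta=\gamma I$ for some $\gamma>0$. The hypothesis $\Theta\ne-4\bar VI$ says that
\[
\gamma_*:=\bar V+\gamma/4\neq0 .
\]

Now $k_0^2$ and $K^2$ are both bounded, so $k_0\cdot e$ and $K\cdot e$ both equal $iR+O(1/R)$. It follows that
\[
\kappa\gamma=1+O(R^{-2}),\qquad l=2n_B+O(1/R),\qquad\eta\cdot n_B=O(1).
\]
In particular $|n_B|=O(L^2)$. So $n_B$ is zero or resonant, and the line of $B$ is $\Z m$. Note also that $q_0^0$ is bounded.

Suppose that $s\to0$ along a subsequence of roots. Then $E\to-\gamma/2$. Since $k^2=-E^2/\gamma$ on $\cY$, the diagonal entry at the site $0$ satisfies
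\begin{equation}\label{q0}
q_0(k,E)=\bar V-E-E^2/\gamma\to\gamma_* .
\end{equation}
We show that this can happen only for $\hat z$ in a null set.

In Case 1, $n_B$ is bounded by \eqref{mirror}, so we may take it constant. Then $k\cdot\hat m\to x'=x-n_B\cdot\hat m$, and $\cH(x')$ has the same spectrum as $\cH(x)$. At a root, $-w_B$ is one of the $\lambda_i(h)$. Hence $q_{n_B}=q_{n_B}^0+w_B$ tends to $x^2-\lambda$, for an eigenvalue $\lambda$ of $\cH(x')$. On the other hand, $q_{n_B}-q_0\to x^2-x'^2$. By \eqref{q0}, we get $\lambda=x'^2-\gamma_*$, that is,
\[
\mathfrak D(x'^2-\gamma_*)-2\cos px'=0 .
\]
The left side is an entire function of $x'$. By \eqref{hill}, it equals
\[
\frac{p\gamma_*}{x'}\sin px'+O(x'^{-2})
\]
for large real $x'$, so it is not identically zero. Thus $x'$ belongs to a fixed countable set, and $\hat z$ belongs to a null set.

In Case 2, a root satisfies $q_n(k,E)\to0$ for some $n\in B$. By \eqref{q0} and $\gamma_*\neq0$, we have $n\ne0$. Then \eqref{mirror}, applied to the sites $0$ and $n$, gives $|n|=2y+O(1)$. Since $|n|\ge|m|$, this forces $y\to\infty$. The block cannot be of the second kind, for then $n=n_B$ and $\rho_B|l|\ge\delta L$, whereas $\sigma$ is bounded. So $|n|\rho_B\to2\delta$, and
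\[
q_n-q_0=q_n^0-q_0^0+2n\cdot h\to\text{const}\pm4\delta\theta .
\]
By \eqref{q0}, this limit equals $-\gamma_*$. Again $\hat z$ belongs to a null set.

This proves (ii), and completes the proof of Lemma \ref{doubling}. \qed

\end{document}
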